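\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\partial_{\rm rad}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}
\title{\bf Scattering of two skyrmions of arbitrary separation on potential holes or barriers in a weakly coupled Landau-Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scattering of two baby skyrmions on a potential obstruction is determined, for centrally symmetric fields, when exchange dominates the Landau-Lifshitz equation. If $\eps$ measures the Skyrme and anisotropy terms, the field is proved to follow an explicit integrable system on the time scale $1/\eps$, with error $\eps^{1/2-o(1)}$. The skyrmions may have any separation and may overlap. The obstruction may have any symmetric shape and any height or depth. The pair is bound by a logarithmic potential, and no obstruction weaker than a multiple of $\log(1/\eps)$ ever breaks it up. A wide pair crosses a hole, and it crosses a straight barrier up to a critical height whose asymptotic value is found. The reduced system also has a conserved modification of the angular momentum which depends only on the instantaneous configuration.
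\end{abstract}

\section{Introduction}

A magnetic skyrmion does not meet a hole or a barrier as a Newtonian particle does. It moves at right angles to the force on it, and so tends to slide along a straight obstruction. A second skyrmion can carry it across. What happens then depends on the competition between the obstruction and the attraction of the pair.

In this paper we study that competition in the easy-axis baby Skyrme model. The field $\phi:\mathbb R^2\to S^2$ tends to $e_3$ at infinity. Let $\gamma_1,\gamma_2,\gamma_3$ be the exchange, Skyrme and anisotropy coefficients. With lengths in units of $(\gamma_2/\gamma_3)^{1/4}$ and energies in units of $\gamma_1$, the energy is
\begin{equation}
W=W_0+\eps H,\qquad W_0=\frac12\int|\nabla\phi|^2,\qquad H=\int\Big(\frac12q^2+gU\Big),
\end{equation}
where
\[
q=\phi\cdot(\partial_x\phi\times\partial_y\phi),\qquad U=\tfrac12(1-\phi_3^2),\qquad \eps=\sqrt{\gamma_2\gamma_3}/\gamma_1 .
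\]
The function $g(x,y)$ describes the obstruction, and $g=1$ in its absence. The evolution is given by the Landau-Lifshitz equation
\begin{equation}
\partial_t\phi=\phi\times\frac{\delta W}{\delta\phi}.\label{LL}
\end{equation}
The topological charge is $Q=\frac1{4\pi}\int q$. Following Papanicolaou and Tomaras \cite{PT}, we use the magnetisation and the orbital angular momentum,
\begin{equation}
N=\int(1-\phi_3)=\frac12\|\phi-e_3\|^2,\qquad l=\frac12\int r^2q .
\end{equation}
Here $r^2=x^2+y^2$ and $\|\cdot\|$ is the $L^2$ norm.

Collins and Zakrzewski \cite{CZ1} simulated (\ref{LL}) at $\eps=1$, for one separation and a strip-shaped obstruction. Their pair crossed low barriers with an inward deflection, separated above a critical barrier, and separated along holes. They accounted for the change of $l$ by a torque from the obstruction. Their sequel \cite{CZ2} treats a half strip numerically. Other studies of skyrmion pairs \cite{CGC} and of anisotropy walls \cite{tracks} combine simulations with the rigid-particle Thiele equation, which does not describe overlapping skyrmions.

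Our starting point is the family of Belavin-Polyakov solutions \cite{BP}. Ward \cite{Ward} computed the $L^2$ metric for two such lumps in elliptic integrals, and Ruback \cite{Ruback} studied its K\"ahler structure. Sutcliffe \cite{Sut} used these maps as collective coordinates in a relativistic baby Skyrme model. It is known from quantum Hall skyrmions \cite{LLKS} that the faster decay of a charge two field favours binding. First order motion on a moduli space was proposed for gauged vortices by Manton \cite{Manton} and justified by Demoulini and Stuart \cite{DS}. Those vortices are exponentially localised and the field has a mass gap, whereas here the tails are algebraic and the gap closes with $\eps$. The conformal limit of a single chiral skyrmion was analysed in \cite{DM,BMS}. We know of no earlier derivation of two skyrmion motion from (\ref{LL}) in this limit.

We derive that motion, with an error bound, at every separation (Theorem \ref{motion}). We then exclude break-up for all time (Theorem \ref{bound}) and find when a strip is crossed (Theorems \ref{cross} and \ref{critical}). The proofs use the rigidity theorem of Bernand-Mantel, Muratov and Simon \cite{BMS}. The idea of closing a Gronwall inequality on the excess energy comes from the work of Colliander and Jerrard on vortices \cite{CJ}.

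There are three restrictions. The coupling $\eps$ is small, so we make no claim about $\eps=1$. The fields are even under $(x,y)\to(-x,-y)$, as they are in \cite{CZ1}. Finally, we do not prove global existence for (\ref{LL}). The estimates hold for as long as a solution exists, and their constants involve none of its higher derivatives. Section \ref{exist} proves global existence, with the same estimates, when an arbitrarily small fourth order exchange term is added.

\section{Constructing the two skyrmion configurations}

\subsection{Rational maps}

From now on all fields are even and have $Q=2$. Put $B=\partial_y\phi-\phi\times\partial_x\phi$. Then
\begin{equation}
|B|^2=|\nabla\phi|^2-2q,\qquad W_0=8\pi+\tfrac12\|B\|^2.\label{bog}
\end{equation}
The equation $B=0$ says that $\Omega=(\phi_1+i\phi_2)/(1+\phi_3)$ is a rational function of $z=x+iy$. Superposing two unit skyrmions at $\pm X$ in the attractive channel gives
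\begin{equation}
\Omega=\frac{\lambda}{z-X}-\frac{\lambda}{z+X}=\frac{a}{z^2-c}.
\end{equation}
We call this field $\Phi_p$, where $p=(a,c)\in(\mathbb C\setminus0)\times\mathbb C$, and its charge density $q_p$. The separation is $d=2\sqrt{|c|}$ and the orientation is $\vartheta=\frac12\arg c$. The value $c=0$ is the charge two ring. Every even rational map of degree two has the form $R\Phi_p$ with $R\in SO(3)$.

The rigidity theorem of \cite{BMS} states that there is a universal constant $C$ such that every finite energy map $\psi:\mathbb R^2\to S^2$ of degree one satisfies
\[
\inf_\Psi\|\nabla(\psi-\Psi)\|^2\le C\big(\|\nabla\psi\|^2-8\pi\big),
\]
the infimum being over degree one harmonic maps. An even field of degree two is a degree one map of $z^2$, and $W_0$ is conformally invariant. So for each $\phi$ there is a $\Psi=R\Phi_p$ with
\begin{equation}
\|\nabla(\phi-\Psi)\|\le C\|B\|.\label{rigid}
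\end{equation}

Now take any $\Psi=R\Phi_p$ and put $v=\phi-\Psi$. Since $-\nabla^2\Psi=|\nabla\Psi|^2\Psi$ and $2\Psi\cdot v=-|v|^2$, expanding $W_0$ gives
\begin{equation}
\|B\|^2=\|\nabla v\|^2-\int|\nabla\Psi|^2|v|^2.\label{exact}
\end{equation}
This has two consequences. With (\ref{bog}) it gives
\begin{equation}
\|q-q_\Psi\|_{L^1}\le C\|\nabla v\|\qquad\mbox{if }\|\nabla v\|\le1.\label{qL1}
\end{equation}
With the Poincar\'e inequality on the sphere it gives, uniformly for $p$ in a compact set,
\begin{equation}
\|v\|_*:=\|\nabla v\|+\|(1+r)^{-2}v\|\le C\|\nabla v\|.\label{star}
\end{equation}

\subsection{Energy and symplectic form}

Put $P=|a|^2+|z^2-c|^2$. For $\Phi_p$ we have $1-\phi_3=2|a|^2/P$ and $q=16|a|^2|z|^2/P^2$. Rotate so that $c\ge0$, and write $z^2=\rho e^{i\theta}$ with $\rho\in\mathbb R$ and $0\le\theta<\pi$. Then $\int f(z^2)\,dx\,dy=\frac12\iint f\,d\rho\,d\theta$, and
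\[
P=(\rho-c\cos\theta)^2+s^2,\qquad s^2=|a|^2+c^2\sin^2\theta .
\]
The $\rho$ integrals are elementary. With $S=\frac12\int q^2$ they give
\begin{align*}
N&=\pi|a|^2\!\int_0^\pi\frac{d\theta}s,&
S&=4\pi|a|^4\!\int_0^\pi\Big(\frac1{s^5}+\frac{5c^2\cos^2\theta}{s^7}\Big)d\theta,\\
\int U&=N-\frac\pi2|a|^4\!\int_0^\pi\frac{d\theta}{s^3},&
l&=2\pi|a|^2\!\int_0^\pi\Big(\frac1s+\frac{c^2\cos^2\theta}{s^3}\Big)d\theta=2\pi\!\int_0^\pi s\,d\theta .
\end{align*}
The last step is an integration by parts, using $\partial_\theta(\sin\theta/s)=|a|^2\cos\theta/s^3$.

Let $k=|c|/\sqrt{|a|^2+|c|^2}$ and $k'=\sqrt{1-k^2}$, and let $K,E$ be the complete elliptic integrals of modulus $k$. Substitute $\tan\theta=k'\tan\psi$, so that $s=|a|/\Delta$ with $\Delta^2=1-k^2\sin^2\psi$. The integrals $J_m=\int_0^{\pi/2}\Delta^m d\psi$ obey
\[
(m+2)J_{m+2}=(m+1)(1+k'^2)J_m-mk'^2J_{m-2},
\]
and $S=8\pi(5J_5-4k'^2J_3)/(|a|k')$. We obtain
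\begin{gather}
|a|=\frac N{2\pi k'K},\qquad |c|=\frac{Nk}{2\pi k'^2K},\qquad l=\frac{2NE}{k'^2K},\label{param}\\
H_0:=S+\int U=\frac{16\pi^2}{3N}KG+N\Big(1-\frac E{2K}\Big),\qquad G=(7+k^2)E-4k'^2K.\label{H0}
\end{gather}

At fixed $N$, the operator $kk'^2\,d/dk$ sends $\log|a|$, $\log|c|$, $\log l$ and $K$ to
\begin{equation}
1-\frac EK,\qquad 2-\frac EK,\qquad 2-\frac EK-\frac{k'^2K}E,\qquad E-k'^2K\label{derivs}
\end{equation}
respectively. Also $k\,dG/dk=3[(1+k^2)E-k'^2K]$. All of these are positive for $0<k<1$, because $k'^2K<E<K$. In particular $N$ and $c$ determine $|a|$.

We write $\rad$ for $\partial/\partial\log|c|$ at fixed $N$ and $\vartheta$. We have $G\ge G(0)=3\pi/2$ and $E-k'^2K\ge\pi k^2/4$, and $E/K$ decreases. Hence
\begin{equation}
\rad H_0\ge\pi^4k^2/N.\label{slope}
\end{equation}

In real coordinates $p^\alpha$ define
\begin{equation}
\eta_\alpha=\Phi_p\times\partial_\alpha\Phi_p,\qquad \omega_{\alpha\beta}=\int\eta_\alpha\cdot\partial_\beta\Phi_p .
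\end{equation}
This is the K\"ahler form of the $L^2$ metric, so it is nondegenerate. For fixed $z$, the area form of $S^2$ pulls back to $2i\partial\bar\partial\log P$ on the parameter space. Thus $\omega$ has the K\"ahler potential
\[
\lim_{L\to\infty}\int_{r<L}\log\frac P{r^4}=\pi\int_0^\pi s\,d\theta=\frac l2 .
\]
Its derivative with respect to $\log|a|$ is $N$. By homogeneity, its derivative with respect to $\log|c|$ is $l/2-N$. Therefore
\begin{equation}
\omega=dN\wedge d(\arg a-2\vartheta)+dl\wedge d\vartheta.\label{omega}
\end{equation}

\section{Potential obstruction}

We allow any bounded, measurable, even function $g$. It need not be positive, small or continuous. Write $H(p)=H(\Phi_p)$ and $\tau=\eps t$. The reduced equation of motion is
\begin{equation}
\omega_{\alpha\beta}\frac{dp^\beta}{d\tau}=\partial_\alpha H(p).\label{red}
\end{equation}
Since $H$ does not depend on $\arg a$, (\ref{omega}) turns this into
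\begin{equation}
\frac{dN}{d\tau}=0,\qquad\frac{d\vartheta}{d\tau}=\frac{\partial H}{\partial l},\qquad\frac{dl}{d\tau}=-\frac{\partial H}{\partial\vartheta}.\label{ham}
\end{equation}
The remaining phase is found by a quadrature, so the system is integrable for every $g$. Its orbits in the $c$ plane lie on level curves of $H$.

Because $0\le U\le1-\phi_3$, we have $|\int gU|\le N\|g\|_\infty$. Hence $S$ is bounded along an orbit. By (\ref{H0}), $k$ then stays away from $1$, and by (\ref{param}) the orbit stays in a compact set.

To compare (\ref{red}) with (\ref{LL}), take the scalar product of (\ref{LL}) with a test field $\eta$. This gives
\begin{equation}
\frac d{dt}\int\eta\cdot(\phi-e_3)=\mathcal E(\eta,\phi)+\eps\mathcal H(\eta,\phi),\label{weak}
\end{equation}
where $\mathcal E$ and $\mathcal H$ are the variations of $W_0$ and $H$ in the direction $\eta\times\phi$:
\begin{align*}
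\mathcal E&=\int\partial_i\eta\cdot(\phi\times\partial_i\phi),\\
\mathcal H&=\int\big[q\,(\partial_x\eta\cdot\partial_y\phi-\partial_y\eta\cdot\partial_x\phi)-g\phi_3(\eta\times\phi)_3\big].
\end{align*}
By a \emph{solution} we mean an even field with $Q=2$ such that:
\begin{itemize}
\item $\phi-e_3$ is continuous in time in $H^1$, and $q$ is continuous in $L^2$;
\item (\ref{weak}) holds for smooth $\eta$ of compact support;
\item $W(\phi(t))\le W(\phi(0))$.
\end{itemize}
Smooth decaying solutions have these properties. Cutting off at a large radius shows that (\ref{weak}) holds for $\eta=\eta_\alpha$. The same argument with $\eta=e_3$ shows that $N$ is conserved.

Let $p_*(\tau)$ solve (\ref{red}) with $p_*(0)=p_0$. We measure the error by
\[
\mathcal D(t)=\frac{W_0(\phi)-8\pi}\eps+\|\phi-\Phi_{p_*(\eps t)}\|^2+\|q-q_{p_*(\eps t)}\|^2 .
\]
By (\ref{exact}), $\mathcal D$ also controls the squared $H^1$ distance between the two fields.

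\begin{theorem}\label{motion}
Let $0<\eps\le1/3$ and $\Lambda=\log(1/\eps)$. There is a constant $C$, depending only on $p_0$ and $\|g\|_\infty$, such that every solution satisfies
\begin{equation}
\mathcal D(t)\le(\mathcal D(0)+\eps)\exp\big(C(1+\eps t)\sqrt\Lambda\big)\label{main}
\end{equation}
for as long as the right hand side is at most $1$.
\end{theorem}

If $\phi(0)=\Phi_{p_0}$, the field error is therefore $\eps^{1/2-o(1)}$ for bounded $\tau$. It still tends to zero for $\tau$ up to a small multiple of $\sqrt\Lambda$. Thus the number of periods covered on a periodic orbit grows without bound as $\eps\to0$.

\section{Error estimates and the free system dynamics}

In this section $p$ ranges over a compact neighbourhood of the orbit $p_*$, and $C$ depends only on this set and on $\|g\|_\infty$.

\subsection{Distance from the rational maps}

The excess energy controls the distance to some rational map, but that map need not have the right value at infinity, as was noted in \cite{BMS}. The following lemma shows that this costs only a factor $\sqrt\Lambda$. The exponent matters, since a factor $\Lambda$ would limit (\ref{main}) to a short interval of $\tau$.

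\begin{lemma}\label{dist}
Let $w=\phi-\Phi_p$ be sufficiently small in $H^1$, independently of $\eps$, and let $\int\eta_\alpha\cdot w=0$ for all $\alpha$. Then
\[
\|\nabla w\|\le C(\sqrt\Lambda\,\|B\|+\eps^2),\qquad
\sigma:=\|\nabla w\|+\int\frac{|w|}{(1+r)^2}\le C\Lambda^2(\|B\|+\eps^2).
\]
\end{lemma}

\begin{proof}
Put $L=\eps^{-2}$, and let a bar denote the mean over a circle about the origin. For any $v$, the Cauchy-Schwarz and Wirtinger inequalities give
\begin{equation}
\sup_{1\le r\le2L}|\bar v|\le C\sqrt\Lambda\,\|v\|_*,\qquad
\int_{1<r<L}\frac{|v-\bar v|}{r^2}\le C\sqrt\Lambda\,\|\nabla v\|.\label{logs}
\end{equation}
Since $\Omega=a/z^2+O(r^{-4})$, we have $\eta_\alpha=O(r^{-2})$ but $\bar\eta_\alpha=O(r^{-4})$. Splitting $v$ into $\bar v$ and $v-\bar v$, we find
\begin{equation}
\Big|\int_{r<L}\eta_\alpha\cdot v\Big|\le C\sqrt\Lambda\,\|v\|_*,\qquad
\int_{r<L}\frac{|v|}{(1+r)^2}\le C\Lambda^{3/2}\|v\|_*.\label{pair}
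\end{equation}

Take $\Psi$ from (\ref{rigid}) and put $v=\phi-\Psi$. As $\|B\|\le\|\nabla w\|$, the norm $\|\nabla(\Psi-\Phi_p)\|$ is small. This forces $\Psi$ to be close to $\Phi_p$ as a M\"obius function of $z^2$. Indeed, a divergent sequence of M\"obius maps has a subsequence tending to a constant almost everywhere, and its gradients then tend weakly to zero. A M\"obius limit with the same gradient as $\Phi_p$ equals $\Phi_p$, by (\ref{exact}).

So $\Psi=R\Phi_{\tilde p}$ with $|\tilde p-p|$ small, and we may choose $R$ with $|R-I|\le C|\Psi(\infty)-e_3|$. By (\ref{star}), $\|v\|_*\le C\|B\|$.

Average $\phi-e_3=(\Psi-e_3)+v$ over $L<r<2L$. The left side gives $O(1/L)$, since it is bounded in $L^2$. Also $\Psi-\Psi(\infty)=O(L^{-2})$ there. By (\ref{logs}),
\[
|R-I|\le C(\sqrt\Lambda\,\|B\|+\eps^2).
\]

Next insert $w=v+(R-I)\Phi_{\tilde p}+(\Phi_{\tilde p}-\Phi_p)$ into the orthogonality condition. The region $r>L$ contributes $O(\|w\|/L)$. In $r<L$, the first term is bounded by (\ref{pair}). The second contributes $O(|R-I|)$, because $\bar\eta_\alpha$ and $|\eta_\alpha||\Phi_{\tilde p}-e_3|$ are integrable. The third contributes
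\[
\omega_{\alpha\beta}(\tilde p-p)^\beta+O(|\tilde p-p|^2+L^{-2}).
\]
Since $\omega$ is invertible, $|\tilde p-p|\le C(\sqrt\Lambda\|B\|+\eps^2)$.

This proves the bound on $\nabla w$. The bound on $\sigma$ follows from (\ref{pair}), (\ref{star}) and the Cauchy-Schwarz inequality in $r>L$.
\end{proof}

\subsection{Proof of Theorem \ref{motion}}

We may assume that $\mathcal D(0)+\eps$ is small, by taking $C$ large. The implicit function theorem in $L^2$ gives a $C^1$ curve $p(t)$ such that $w=\phi-\Phi_p$ is orthogonal to every $\eta_\alpha(p)$. It satisfies $|p(0)-p_0|^2\le C\mathcal D(0)$. Put
\[
D=\eps^{-1}\|B\|^2+\|w\|^2+\|q-q_p\|^2,
\]
so that $D(0)\le C\mathcal D(0)$.

We work on the maximal interval on which $D+|p-p_*|^2\le\delta$, for a small fixed $\delta$. There (\ref{exact}) gives $\|w\|_{H^1}^2\le CD$. So $\sigma$ is small and Lemma \ref{dist} applies. As $\|B\|\le\sqrt{\eps D}$, for any fixed $\nu>0$ we have
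\begin{equation}
\sigma\le\nu D+C_\nu\Lambda^4\eps.\label{sigma}
\end{equation}

\emph{The exchange term.} We have $\phi\times\partial_x\phi=\partial_y\phi-B$ and $\phi\times\partial_y\phi=\phi\times B-\partial_x\phi$. The integral of $\partial_x\eta\cdot\partial_y\phi-\partial_y\eta\cdot\partial_x\phi$ vanishes, so
\[
\mathcal E(\eta,\phi)=-\int B\cdot(\partial_x\eta+\phi\times\partial_y\eta).
\]
Write $\Phi=\Phi_p$ and $\xi=\partial_\alpha\Phi$. Differentiating $\partial_y\Phi=\Phi\times\partial_x\Phi$ shows that the tangential part of $\partial_y\xi$ is $\Phi\times\partial_x\xi$. For $\eta_\alpha=\Phi\times\xi$ it follows that
\[
\partial_x\eta_\alpha+\Phi\times\partial_y\eta_\alpha=(\Phi\cdot\partial_x\eta_\alpha)\Phi .
\]
Since $B\cdot\phi=0$, we have $B\cdot\Phi=-B\cdot w$. The integrand of $\mathcal E$ is therefore at most $2|B||w||\nabla\eta_\alpha|$ in size. By (\ref{star}) and Lemma \ref{dist},
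\begin{equation}
|\mathcal E(\eta_\alpha,\phi)|\le C\|B\|\|\nabla w\|\le C\eps(\sqrt\Lambda\,D+\eps).\label{Eest}
\end{equation}

\emph{The Skyrme and potential terms.} As $\eta_\alpha\times\Phi=\xi$, we have $\mathcal H(\eta_\alpha,\Phi)=\partial_\alpha H(p)$. Using (\ref{qL1}),
\begin{equation}
|\mathcal H(\eta_\alpha,\phi)-\partial_\alpha H|\le C\|q-q_p\|_{L^1}+C\|q\|\|\nabla w\|+C\!\int|\eta_\alpha||w|\le C\sigma.\label{Hest}
\end{equation}

\emph{The motion of $p$.} Differentiating the orthogonality condition and using (\ref{weak}) gives
\[
\Big(\omega_{\alpha\beta}-\int\partial_\beta\eta_\alpha\cdot w\Big)\frac{dp^\beta}{dt}=\mathcal E(\eta_\alpha,\phi)+\eps\mathcal H(\eta_\alpha,\phi).
\]
The correction to $\omega$ is $O(\sigma)$. Let $V$ be the vector field of (\ref{red}). Then (\ref{sigma})--(\ref{Hest}) give
\begin{equation}
\Big|\frac{dp}{d\tau}-V(p)\Big|\le Cf,\qquad f=\sqrt\Lambda\,D+\Lambda^4\eps.\label{mod}
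\end{equation}

\emph{The energy.} Put $\mathcal F=H+(\|g\|_\infty+1)N$. The densities satisfy
\begin{gather*}
\Phi_3-\phi_3=\tfrac12|w|^2+(\Phi-e_3)\cdot w,\qquad |U(\phi)-U(\Phi)|\le|\Phi_3-\phi_3|,\\
\tfrac12q^2-\tfrac12q_p^2=\tfrac12(q-q_p)^2+q_p(q-q_p).
\end{gather*}
The terms linear in $w$ or in $q-q_p$ integrate to $O(\sigma)$. Hence
\[
\tfrac12D-C\sigma\le\frac{\|B\|^2}{2\eps}+\mathcal F(\phi)-\mathcal F(p)\le CD+C\sigma .
\]
The quantity $\|B\|^2/2\eps+\mathcal F(\phi)$ never exceeds its initial value. The flow of $V$ conserves $\mathcal F(p)$, so (\ref{mod}) gives $|d\mathcal F(p)/d\tau|\le Cf$. Taking $\nu$ small in (\ref{sigma}), we obtain
\[
D(\tau)\le C(\mathcal D(0)+\Lambda^4\eps)+C\int_0^\tau f .
\]

Gronwall's inequality now bounds $f$, and so $D$, by the right side of (\ref{main}). The powers of $\Lambda$ are absorbed by $e^{C\sqrt\Lambda}$. A second application, to (\ref{mod}), gives
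\[
|p-p_*|\le Ce^{C\tau}\Big(\sqrt{\mathcal D(0)}+\int_0^\tau f\Big).
\]
So $D+|p-p_*|^2$ obeys a bound of the same form. By continuity, our interval extends for as long as this bound is below $\delta$. Finally $\mathcal D\le C(D+|p-p_*|^2)$, and enlarging $C$ gives the theorem. \qed

\subsection{Existence of solutions}\label{exist}

Add $\frac12\eps\mu\|\nabla^2\phi\|^2$ to $W$, with any $0<\mu\le\eps^2$, and take $\phi(0)=\Phi_{p_0}$. A global solution then exists by a standard Galerkin argument, which we recall.

Write $\phi=e_3+u$. Extend $W$ off the sphere by using $|\partial_x\phi\times\partial_y\phi|^2$ for $q^2$ and $\frac12(u_1^2+u_2^2)$ for $U$. Let $\Pi_n$ project on wave numbers at most $n$, and solve
\[
\partial_tu=\Pi_n\big(\phi\times\Pi_n\,\delta W/\delta\phi\big),\qquad u(0)=\Pi_n(\Phi_{p_0}-e_3).
\]
This ordinary differential equation in $\Pi_nL^2$ preserves evenness and $W$. It preserves $\|u\|$ too, because $W$ is invariant under rotations about $e_3$. So $u$ is bounded in $H^2$ and $\partial_tu$ in $H^{-2}$, uniformly in $n$ and $t$.

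A subsequence converges in $H^s_{\rm loc}$ for all $s<2$, locally uniformly in time. The limit satisfies (\ref{weak}), with $\mathcal H$ increased by
\[
\mu\int\nabla^2\phi\cdot(\nabla^2\eta\times\phi+2\,\partial_i\eta\times\partial_i\phi),
\]
because this term is linear in the second derivatives. The equation implies that $|\phi|=1$ and that $N$ is conserved. Interpolation gives the required continuity in time. Lower semicontinuity of $W+\frac12\eps\|g\|_\infty\|u\|^2$ gives the energy inequality.

That inequality bounds $\mu\|\nabla^2\phi\|^2$. So the new term in $\mathcal H$ is $O(\sqrt\mu)=O(\eps)$, while the new initial energy is $O(\eps\mu)$. Both are absorbed by the terms $\Lambda^4\eps$ above. Thus Theorem \ref{motion} holds for these global solutions, uniformly as $\mu\to0$. Theorem \ref{bound} below uses only the energy inequality and the conservation of $N$, and holds for them too, with the added term included in $W$.

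\subsection{No obstruction dynamics}

For $g=1$ the pair rotates rigidly with angular velocity $d\vartheta/d\tau=dH_0/dl$. This is positive for every $d>0$, by (\ref{slope}). As $k\to1$ we have $K=\log(4/k')+o(1)$, so (\ref{param}) and (\ref{H0}) give
\begin{equation}
H_0=AK+O(1),\qquad A=\frac{128\pi^2}{3N},\qquad K=\log d+O(\log\log d).\label{wide}
\end{equation}
The attraction is logarithmic. The reason is that the tail between the skyrmions holds more magnetisation as they separate. Since $N$ is fixed, the cores must shrink, and this costs Skyrme energy.

\section{Simple obstruction}

We now take the strip of \cite{CZ1}, with $g=1+\Gamma$ for $|y|<b/2$ and $g=1$ elsewhere. It is a barrier for $\Gamma>0$ and a hole for $\Gamma<0$. Then
\[
H=H_0+\Gamma F,\qquad F=\int_{|y|<b/2}U(\Phi_p).
\]

\subsection{Absence of break-up}

The logarithmic attraction confines the pair in the full field equation, with no restriction on the time. The result holds for any bounded even $g$.

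\begin{theorem}\label{bound}
There is a universal constant $C_0$ with the following property. For any solution put
\[
h=\frac{W(\phi(0))-8\pi}\eps+N\|g\|_\infty,\qquad\beta=\sqrt{\eps h},\qquad r_0=\sqrt N\,e^{C_0(1+Nh)} .
\]
If $\log(1/\beta)\ge C_0(1+Nh)$, then at all times and for all $L\ge1$,
\[
\int_{r>Lr_0}|q|\le8\pi L^{-4}+C_0\beta .
\]
\end{theorem}

\begin{proof}
All constants here are universal, and $\beta$ is small. At any time $\|B\|^2\le2\beta^2$ and $\|q\|^2\le2h$. Take $\Psi=R\Phi_{(a,c)}$ from (\ref{rigid}). By (\ref{qL1}), $\|q-q_\Psi\|_{L^1}\le C\beta$. Put
\[
r_1^2=\frac{|a|^2}{|a|+|c|},\qquad r_2^2=|a|+|c| .
\]

The set $|z^2-c|<|a|$ has area at most $Cr_1^2$, and the integral of $q_\Psi$ over it is $4\pi$. The Cauchy-Schwarz inequality gives $r_1^{-2}\le Ch$.

In the other direction, $|\nabla\Psi|^2=2q_\Psi\le32/r_1^2$. Since $\Psi$ covers the sphere twice, (\ref{exact}) gives
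\[
32\pi=\int|\nabla\Psi|^2|\Psi-e_3|^2\le CN/r_1^2+C\beta^2 .
\]
Hence $r_1^2\le CN$. If $|c|\le4|a|$, then $r_2\le5r_1\le r_0$.

Otherwise let $X=\sqrt c$, and consider a circle $|z-X|=s$ with $r_1\le s\le|X|$. On it the horizontal component $2\Omega/(1+|\Omega|^2)$ of $\Phi_{(a,c)}$ has modulus at least $r_1/(Cs)$. Its argument is within $\pi/6$ of a constant minus $\arg(z-X)$. So it has a nonconstant Fourier mode of size at least $r_1/(Cs)$. For every constant vector $e$ and $r_1\le\rho\le|X|$ we deduce
\[
\int_{|z-X|<\rho}|\Psi-e|^2\ge C^{-1}r_1^2\log(\rho/r_1).
\]
By the Poincar\'e inequality for $\phi-\Psi$ on this disc, some $e$ makes the left side at most $CN+C\rho^2\beta^2$. Choosing $\rho=\min(|X|,r_1/\beta)$ gives
\[
\log(\rho/r_1)\le C(1+N/r_1^2)\le C(1+Nh).
\]
For large $C_0$ the hypothesis excludes $\rho=r_1/\beta$. So $\rho=|X|$, and again $r_2\le r_0$.

Finally, $|\Omega|<L^{-2}$ for $r>Lr_2$. The integral of $q_\Psi$ over this region is therefore at most $8\pi L^{-4}$.
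\end{proof}

For $\phi(0)=\Phi_{p_0}$ and the strip we have $h\le H_0(p_0)+N(1+2|\Gamma|)$. Thus there is a $c_0>0$, depending only on $p_0$, such that for small $\eps$ \emph{no hole or barrier with $|\Gamma|\le c_0\log(1/\eps)$ breaks up the pair, whatever its width}. Any critical strength for break-up must diverge as the coupling is reduced.

\subsection{Potential hole and low barrier}

It remains to decide whether the confined pair gets across. The rest of this section concerns (\ref{ham}). Its conclusions pass to the field equation, over the times allowed by Theorem \ref{motion}, when $\eps\to0$ with the other parameters fixed.

We say that the pair \emph{crosses} when its centres reach $y=0$, that is, when $c$ meets the half axis $c\ge0$. One circuit of $c$ around the origin exchanges the two skyrmions.

We first estimate $F$. It is homogeneous of degree one in $(a,c,b^2)$. Also $|\partial U/\partial\log|a||=2|\phi_3|U\le2U$, and $0\le\rad\log|a|<1$ by (\ref{derivs}). Euler's relation then gives
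\begin{equation}
|\rad F|\le3F+\frac b2\int U(x,b/2)\,dx.\label{Fder}
\end{equation}
Every point is at least $|X|$ from one of the centres $\pm X$, so
\[
U\le\sum_\pm\frac{2|a|^2}{|a|^2+|c||z\mp X|^2}.
\]
The integral of $U$ along any horizontal line is thus at most $M=4\pi|a|/\sqrt{|c|}$. Using (\ref{param}),
\begin{equation}
0\le F\le bM,\qquad|\rad F|\le\tfrac72bM,\qquad M=\sqrt{8\pi N/(kK)}.\label{Fbound}
\end{equation}

\begin{theorem}\label{cross}
Let $k_1\in(0,1)$ satisfy
\[
|\Gamma|\,bN^{3/2}\le5\,k_1^{5/2}K(k_1)^{1/2},
\]
and let $d_1$ be the separation given by (\ref{param}) at $k_1$. Every pair with initial separation at least $1.2\,d_1$ moves periodically with $d\vartheta/d\tau>0$, and so crosses on every half turn.
\end{theorem}

\begin{proof}
Since $5<2\pi^4/(7\sqrt{8\pi})$, the hypothesis implies $\frac72|\Gamma|bM(k_1)<\pi^4k_1^2/N$. By (\ref{slope}) and (\ref{Fbound}), $\rad H>0$ for all $k\ge k_1$.

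Between $d_1$ and $1.2\,d_1$, $H_0$ rises by at least $2\log(1.2)\,\pi^4k_1^2/N$. As $2\log1.2>2/7$, this exceeds $|\Gamma|bM(k_1)$. So the initial value of $H$ exceeds all its values on the circle $k=k_1$. Outside that circle, each ray from the origin therefore meets the level set exactly once. The orbit is this closed curve, and $\partial H/\partial l>0$ on it.
\end{proof}

The right side of the hypothesis diverges as $k_1\to1$. Any given hole or barrier is thus crossed by all sufficiently wide pairs.

\subsection{Potential barrier of critical height}

For a given wide pair, a higher barrier does stop the motion. Fix $N$ and $b$, and start the skyrmions at $(0,\pm d/2)$, as in \cite{CZ1}. Define
\begin{equation}
\Gamma_c(d)=\frac{64\pi^2}{3N^2}\,\frac{(\log d)^2}{\log\log d}.
\end{equation}

\begin{theorem}\label{critical}
Let $0<\delta<1$, let $d$ be sufficiently large, and let $|\Gamma|\le d^{1/3}$.
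\begin{enumerate}
\item If $\Gamma\ge(1+\delta)\Gamma_c$, the pair never crosses.
\item If $\Gamma\le(1-\delta)\Gamma_c$, and the initial value of $H$ is not a critical value on the $c$ plane, the orbit is periodic and surrounds the origin. The pair then crosses once in every period.
\end{enumerate}
\end{theorem}

The second case includes the holes. By Sard's theorem its proviso excludes, for each $\Gamma$, only a null set of separations.

\begin{proof}
Constants may depend on $N$ and $b$. Consider a wide pair of separation $d'$, and put $\lambda^2=|a|^2/(4|c|)=N/(8\pi kK)$.

In the discs of radius $b/2$ about the centres, $|\Omega|=(1+O(1/d'))\lambda/|z\mp X|$. The integral of $U$ over the two discs is therefore $4\pi\lambda^2(\log\lambda^{-2}+O(1))$. Outside them $U\le8\lambda^2\sum_\pm|z\mp X|^{-2}$, which contributes $O(\lambda^2)$ over the strip. When $\vartheta=0$ the discs lie in the strip. When $\vartheta=\pi/2$ the strip is at least $d'/4$ from both centres. Using (\ref{Fder}) for the last estimate, we get
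\begin{align}
F&\le\frac N{2K}(\log K+C)&&\mbox{for all }\vartheta,\label{Fup}\\
F&\ge\frac N{2K}(\log K-C)&&\mbox{for }\vartheta=0,\label{Flow}\\
F+|\rad F|&\le C/d'&&\mbox{for }\vartheta=\pi/2.\label{Fperp}
\end{align}
Let $K_0$ be the initial value of $K$. By (\ref{wide}) and (\ref{Fperp}), the orbit has energy $H_*=AK_0+O(1)$. Moreover
\[
\Gamma_c=(1+o(1))\frac{AK_0^2}{2N\log K_0}.
\]

For the first case, take a point of the half axis $c\ge0$ and write $K=uK_0$. If $u\ge1/10$, then (\ref{Flow}) gives
\[
\frac H{AK_0}\ge u+\frac{1+\delta-o(1)}{4u}-o(1)\ge\sqrt{1+\delta}-o(1).
\]
On this half axis $F$ is positive and continuous, and the bound in (\ref{Flow}) eventually decreases to zero. So for large $d$ its value at $u=1/10$ is a lower bound for $F$ at all smaller $u$. This gives $H\ge(5/2-o(1))AK_0$ there. Thus $H>H_*$ on the whole half axis, and the orbit cannot reach it.

For the second case, consider the circle $K=K_0/2$. On it (\ref{Fup}) gives
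\[
\frac H{AK_0}\le\frac12+\frac{1-\delta}2+o(1),
\]
so $H<H_*$. On the negative real axis outside this circle we have $d'\ge d^{1/2-o(1)}$. Hence $\rad H>0$ there, by (\ref{slope}) and (\ref{Fperp}).

The orbit is a compact regular level curve, and so a simple closed curve. It cuts the negative axis transversally at the initial point. The ray beyond that point has $H>H_*$ and runs to infinity, so it lies outside the curve. The circle, together with the segment joining it to the initial point, is a connected set with $H<H_*$ which starts on the other side of the curve. It therefore lies inside, and the orbit surrounds the origin.
\end{proof}

These estimates also give the direction of the deflection. For fixed $\Gamma$ and large $d$, (\ref{Flow}) and (\ref{Fperp}) show that $F$ is larger at $\vartheta=0$ than at $\vartheta=\pi/2$. Since $\rad H>0$ in the region of Theorem \ref{cross}, the pair crosses a barrier at a reduced separation and a hole at an increased one. The first is the inward deflection seen in \cite{CZ1}. The second is a finite excursion along the hole, which at weak coupling replaces the escape seen there.

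\section{Angular momentum}

By (\ref{omega}), $l$ is canonically conjugate to the orientation of the pair. The torque of the strip in the reduced system is
\[
\frac{dl}{d\tau}=-\Gamma\frac{\partial F}{\partial\vartheta}.
\]
Every regular orbit is closed in the $c$ plane, so the torque integrates to zero over a period.

In \cite{CZ1} conservation was restored by including the torque in the rate of change of $l$. Here the correction can be written as a function of the configuration. At fixed $N$, $H_0$ is strictly increasing in $l$, so we may define $\tilde l$ by
\[
H_0(\tilde l)=H_0(l)+\Gamma F(l,\vartheta).
\]
This is possible whenever the right side is at least the energy of the free ring, and in particular for every barrier. The quantity $\tilde J=\tilde l-N$ is exactly conserved by (\ref{ham}), and equals the usual $J=l-N$ when $\Gamma=0$. Away from the ring,
\[
\tilde J=J+\frac{\Gamma F}{dH_0/dl}+O(\Gamma^2).
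\]
To first order, the missing angular momentum is the energy of the obstruction divided by the free angular velocity. This statement concerns the reduced configuration. Theorem \ref{motion} does not bound the angular momentum of distant radiation.

\section{Conclusions}

At weak coupling, the symmetric scattering of two skyrmions reduces, with a proved error bound, to a Hamiltonian system with one degree of freedom. The reduction holds from the charge two ring to wide pairs, and for obstructions of any symmetric shape and strength.

Some of the behaviour found at $\eps=1$ persists, including the inward deflection on a barrier and the existence of a height at which crossing stops. The break-up of the pair does not. Conservation of the magnetisation produces a logarithmic attraction, which an obstruction of fixed strength cannot overcome. A wide pair crosses a hole, and a barrier above $\Gamma_c$ turns it back without separating it.

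We have not shown that break-up occurs once $|\Gamma|$ is large compared with $\log(1/\eps)$. The asymmetric obstruction of \cite{CZ2} also remains open. It can excite a $1/z$ tail in $\Omega$, which is not square integrable and is not covered by Lemma \ref{dist}.

\begin{thebibliography}{99}
\bibitem{PT} N. Papanicolaou and T.N. Tomaras, Nucl. Phys. B 360 (1991) 425.
\bibitem{CZ1} J.C. Collins and W.J. Zakrzewski, \emph{Scattering of a two skyrmion configuration on potential holes or barriers in a model Landau-Lifshitz equation}, arXiv:0809.0459.
\bibitem{CZ2} J.C. Collins and W.J. Zakrzewski, \emph{The scattering of a skyrmion configuration on asymmetric holes or barriers in a model Landau-Lifshitz equation}, arXiv:0907.0324.
\bibitem{CGC} D. Capic, D.A. Garanin and E.M. Chudnovsky, \emph{Skyrmion-skyrmion interaction in a magnetic film}, arXiv:2001.00273.
\bibitem{tracks} \emph{Skyrmion confinement and dynamics in tracks patterned with magnetic anisotropy: theory and simulations}, arXiv:2005.04860.
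\bibitem{BP} A.A. Belavin and A.M. Polyakov, JETP Lett. 22 (1975) 245.
\bibitem{Ward} R.S. Ward, Phys. Lett. B 158 (1985) 424.
\bibitem{Ruback} P.J. Ruback, Commun. Math. Phys. 116 (1988) 645.
\bibitem{Sut} P.M. Sutcliffe, Nonlinearity 4 (1991) 1109.
\bibitem{LLKS} D. Lillieh\"o\"ok, K. Lejnell, A. Karlhede and S.L. Sondhi, \emph{Quantum Hall skyrmions with higher topological charge}, arXiv:cond-mat/9704121.
\bibitem{Manton} N.S. Manton, \emph{First order vortex dynamics}, arXiv:hep-th/9701027.
\bibitem{DS} S. Demoulini and D. Stuart, \emph{Adiabatic limit and the slow motion of vortices in a Chern-Simons-Schr\"odinger system}, arXiv:0905.0998.
\bibitem{DM} L. D\"oring and C. Melcher, Calc. Var. Partial Differential Equations 56 (2017) 60.
\bibitem{BMS} A. Bernand-Mantel, C.B. Muratov and T.M. Simon, Arch. Ration. Mech. Anal. 239 (2021) 219, arXiv:1912.09854.
\bibitem{CJ} J.E. Colliander and R.L. Jerrard, Int. Math. Res. Not. (1998) 333.
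\end{thebibliography}

\end{document}
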